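# Residual Pilot Contamination in Large-scale Antenna Arrays: Exact Limit and Antenna Threshold

Claude

*Autonomous unpublished manuscript*

*Abstract*—Yin, Gesbert, Filippou and Liu showed that Bayesian channel estimation removes pilot contamination in a large uniform linear array when the users' angles of arrival do not overlap. We determine how much contamination remains. Let $\Delta_M$ be the mean squared distance between the contaminated and the interference-free estimates with $M$ antennas. We show that $\Delta_M/M\to0$ exactly when the angular distributions are mutually singular. For disjoint supports and arbitrary distributions, $\Delta_M$ itself converges, and we give the limit in closed form. For bounded spatial spectra whose supports touch, we characterize when it stays bounded. At high SNR $\rho$, the interference-free error is attained if and only if $M$ grows faster than $\rho^{\alpha}/(\log\rho)^{\beta}$, where the exponents depend only on the angular supports. For two users, $\beta=1$ and $\alpha=\frac2\pi\arcsin\sqrt\chi$, where $\chi$ is the cross-ratio of the four support edges.

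## I. INTRODUCTION

A base station with many antennas can separate users by simple beamforming, provided it knows their channels. When pilots are reused across cells, each channel estimate also contains the channels of other users [1]. Yin, Gesbert, Filippou and Liu [2] proposed to remove this contamination with covariance information. Their Theorem 1 concerns a uniform linear array in which the interfering angles of arrival (AOAs) avoid the AOA interval of the desired user. It states that the Bayesian estimate tends to the interference-free estimate as $M\to\infty$.

The theorem was extended to several clusters in [3], which also treats random arrays in the noiseless limit. Related conclusions were reached in [4], [5], [6] by approximating the covariance eigenvectors with Fourier vectors. Overlapping users can be handled by exploiting data symbols [7]. They can also be handled by multicell combining, which gives unbounded rates even with contaminated estimates [8].

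The results in [2]–[6] are of first order in $M$. They do not say how fast the contamination disappears, or how many antennas are needed at a given SNR. Moreover, the limit in [2] compares vectors of growing dimension without specifying a norm, and the choice of norm turns out to matter.

Our contributions are as follows. Theorem 1 gives a necessary and sufficient condition for decontamination per antenna. For bounded spectra this is a routine consequence of Szegő's theory, and we include it to cover arbitrary distributions. Theorem 2 improves $\Delta_M=o(M)$ to $\Delta_M=\Delta_\infty+o(1)$, with an explicit constant and no regularity assumption. The constant is positive whenever the AOAs have densities, so the relative error has exact order $1/M$, and the convergence in [2] cannot hold in the unnormalized mean square sense. Theorem 3 gives the sharp threshold on $M$ when the SNR and the array grow together. We also show that an expectation expressed in [2] about uncalibrated arrays fails for amplitude errors.

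Our tools are Wiener's spectral factorization [9], Szegő's approximation theorems [10], de Branges–Rovnyak kernels [11] and steepest descent. For smooth spectra, constant terms of this kind belong to the strong Szegő–Widom theory [12], which does not cover even a uniform AOA distribution on an interval. Exponents given by harmonic measure are familiar from noisy analytic continuation [13]. To our knowledge, Theorems 2 and 3 are new.

The notation is as follows. $\mathbb T$ is the unit circle, $\mathbb D$ is the open unit disc, and $dx$, $dy$ denote arc length normalized to total mass one. The norm of $L^2(\sigma)$ is $\|\cdot\|_\sigma$, and $\|\cdot\|$ applied to a function refers to $L^2(dx)$. The $k$-th Fourier coefficient of $\xi$ is $\hat\xi(k)$. $P_+$ is the orthogonal projection onto the Hardy space $H^2$, and $P_-=1-P_+$. We put $k_z(x)\triangleq1/(1-\bar zx)$.

## II. SIGNAL AND CHANNEL MODELS

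We use the model of [2]. One user in each of $L$ cells sends the same pilot of length $\tau$, and the noise variance is $\sigma_n^2$. After correlating with the pilot and scaling the noise to unit variance, the target base station observes
$$\mathbf r=\mathbf h+\mathbf h_I+\mathbf n\in\mathbb C^M .$$
Here $\mathbf h$ is the desired channel, $\mathbf h_I$ is the sum of the $L-1$ interfering channels, and $\mathbf n$ is white noise. The three terms are independent with zero mean. All errors are thus measured in units of $\sigma_n^2/\tau$. Antennas are numbered $0,\dots,M-1$.

For spacing $D$ and wavelength $\lambda$, a path with AOA $\theta$ has spatial frequency $x=e^{2\pi\mathrm iD\cos\theta/\lambda}\in\mathbb T$ and steering vector $\mathbf a(x)=[1,\bar x,\dots,\bar x^{M-1}]^T$. The covariance matrices of $\mathbf h$ and $\mathbf h_I$ are
$$\mathbf A=\int\mathbf a\mathbf a^H d\mu,\qquad \mathbf B=\int\mathbf a\mathbf a^H d\nu .$$
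The measure $\mu$ is the distribution of $x$ for the desired user, multiplied by that user's pilot SNR. The measure $\nu$ is the corresponding sum over the interferers. We allow arbitrary finite positive measures and write
$$\mu=f\,dx+\mu_s,\qquad \nu=g\,dx+\nu_s,$$
where the singular parts may include specular paths. For $D\le\lambda/2$, the hypothesis of [2] makes the supports of $\mu$ and $\nu$ disjoint. The only exception is that $\theta=0$ and $\theta=\pi$ have the same spatial frequency when $D=\lambda/2$.

We identify a vector $\mathbf p$ with the polynomial $p(x)=\mathbf a(x)^H\mathbf p$, so that $\mathbf p^H\mathbf A\mathbf p=\int|p|^2d\mu$.

For a weight $c$ with $c,\log c\in L^1$, its *spectral factor* is
$$\phi_c(z)=\exp\Big(\tfrac12\int\frac{y+z}{y-z}\log c(y)\,dy\Big).$$
It lies in $H^2$ and satisfies $|\phi_c|^2=c$ a.e. on $\mathbb T$. We abbreviate $\phi\triangleq\phi_{1+f+g}$. We use two classical facts about a finite measure $\sigma=c\,dx+\sigma_s$ with $\log c\in L^1$ [10, Secs. 1.7, 2.4, 2.5].

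* **(S1)** The closure of the polynomials in $L^2(\sigma)$ is $\phi_c^{-1}H^2\oplus L^2(\sigma_s)$.
* **(S2)** There are polynomials $q_n$ without zeros in $\overline{\mathbb D}$ such that $\|q_n\phi_c-1\|^2+\int|q_n|^2d\sigma_s\to0$.

## III. COVARIANCE-BASED CHANNEL ESTIMATION

### A. Residual Pilot Contamination

The two estimates compared in [2] are
$$\widehat{\mathbf h}=\mathbf A(\mathbf I+\mathbf A+\mathbf B)^{-1}\mathbf r,\qquad \widehat{\mathbf h}^{\rm no\ int}=\mathbf W(\mathbf h+\mathbf n),$$
where $\mathbf W\triangleq\mathbf A(\mathbf I+\mathbf A)^{-1}$. Let $\varepsilon_m$ and $\varepsilon_m^0$ be their mean squared errors at antenna $m$, and let $\mathcal M$ and $\mathcal M^{\rm no\ int}$ be the totals. Note that $\varepsilon_m^0\le1$. We study
$$\Delta_M\triangleq\mathbb E\|\widehat{\mathbf h}-\widehat{\mathbf h}^{\rm no\ int}\|^2 .$$

The error $\mathbf h-\widehat{\mathbf h}^{\rm no\ int}$ is uncorrelated with both $\mathbf h+\mathbf n$ and $\mathbf h_I$. Hence every estimate $\tilde{\mathbf h}$ that is linear in $\mathbf r$ satisfies
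$$\mathbb E|h_m-\tilde h_m|^2=\varepsilon_m^0+\mathbb E|\widehat h^{\rm no\ int}_m-\tilde h_m|^2 .$$
It follows that $\delta_m\triangleq\varepsilon_m-\varepsilon_m^0\ge0$ and
$$\Delta_M=\mathcal M-\mathcal M^{\rm no\ int}=\sum_{m=0}^{M-1}\delta_m=\min_{\tilde{\mathbf h}}\mathbb E\|\widehat{\mathbf h}^{\rm no\ int}-\tilde{\mathbf h}\|^2. \tag{1}$$

**Theorem 1.** *For all $\mu$ and $\nu$,*
$$\lim_{M\to\infty}\frac{\Delta_M}{M}=\int\frac{f^2g}{(1+f)(1+f+g)}\,dx+\int\frac{d\mu_s}{d(\mu_s+\nu_s)}\,d\nu_s. \tag{2}$$
*This limit is zero if and only if $\mu\perp\nu$.*

*Proof:* We use the following description of the error at each antenna.

**Lemma 1.** *Let $\sigma=dx+\mu+\nu$, $\xi=d\mu/d\sigma$ and $\bar\varepsilon=\int\xi(1-\xi)\,d\sigma$. Then $\bar\varepsilon\le\varepsilon_m=\varepsilon_{M-1-m}\le\mu(\mathbb T)$, and $\varepsilon_m\to\bar\varepsilon$ as $\min(m,M-m)\to\infty$. For fixed $m$, as $M\to\infty$, the error $\varepsilon_m$ decreases to*
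$$\bar\varepsilon+\|P_-(x^mf/\bar\phi)\|^2. \tag{3}$$

*Proof:* See Appendix A. □

Taking $\nu=0$ gives the same statements for $\varepsilon^0_m$, with $\bar\varepsilon^0=\int f/(1+f)\,dx$. Averaging over $m$ yields $\Delta_M/M\to\bar\varepsilon-\bar\varepsilon^0$, which is (2). The first integral in (2) vanishes exactly when $fg=0$ a.e. The second vanishes exactly when $\mu_s\perp\nu_s$. □

### B. Large Scale Analysis

We now remove the normalization by $M$. Define
$$\mathcal E\triangleq\iint\frac{d\mu^\flat(x)\,d\nu(y)}{|x-y|^2},\qquad \mu^\flat\triangleq\frac{f^2}{1+f}\,dx+\mu_s .$$
If the supports are at distance $d>0$, then $\mathcal E\le\mu(\mathbb T)\nu(\mathbb T)/d^2$. Thus $\mathcal E$ is finite for all distributions with disjoint supports.

**Theorem 2.**

*(a) If $\mathcal E<\infty$, then $\Delta_M\le4\mathcal E$ for every $M$, and $\Delta_M$ converges to*
$$\Delta_\infty=2\int\left(\int\left[\frac{f(x)g(y)}{\phi(x)\overline{\phi(y)}}-\frac{f(x)\log(1+g(y))}{1+f(x)}\right]\frac{dy}{|x-y|^2}\right)dx. \tag{4}$$
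*Moreover,*
$$\Delta_\infty\le2\iint\frac{f(x)^2}{1+f(x)}\,\frac{\log(1+g(y))}{|x-y|^2}\,dx\,dy. \tag{5}$$

*(b) For all $\mu$ and $\nu$,*
$$\liminf_{M\to\infty}\Delta_M\ge2\iint\Big(1-\frac1{\sqrt{1+f(x)}}\Big)^2\frac{g(y)}{1+g(y)}\,\frac{dx\,dy}{|x-y|^2}. \tag{6}$$

*(c) Suppose that $\mu$ and $\nu$ have bounded densities on an open set containing $\operatorname{supp}\mu\cap\operatorname{supp}\nu$. Then $\Delta_M$ is bounded if and only if $\mathcal E<\infty$. Otherwise $\Delta_M\to\infty$.*

*Proof:* By Lemma 1, $\delta_m$ has a limit $\delta_m^\infty$ for each fixed $m$. The proof rests on two further lemmas.

**Lemma 2.** *If $\mathcal E<\infty$, then $\Delta_M\le4\mathcal E$ and $\Delta_M\to2\sum_{m\ge0}\delta_m^\infty$.*

*Proof:* See Appendix B. □

Lemma 2 places the whole residual at the two ends of the array. The next lemma evaluates the contribution of one end.

**Lemma 3.** *Let $\mu\perp\nu$. Then $2\sum_m\delta_m^\infty$ is at least the right side of (6). If also $\mathcal E<\infty$, it equals the right side of (4) and is at most the right side of (5).*

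*Proof:* See Appendix C. □

If $\mathcal E<\infty$, then $\Delta_M$ is bounded, so $\mu\perp\nu$ by Theorem 1. The two lemmas then give (a).

For (b), we may assume $\mu\perp\nu$, since otherwise $\Delta_M\to\infty$ by Theorem 1. Symmetry and $\delta_m\ge0$ give $\liminf\Delta_M\ge2\sum_m\delta_m^\infty$, and Lemma 3 applies.

For (c), let $U$ be the open set and suppose $\mathcal E=\infty$. The compact set $(\operatorname{supp}\mu\times\operatorname{supp}\nu)\setminus(U\times U)$ misses the diagonal, so the divergence comes from $U\times U$. There, the integrand of (6) is at least a constant times the integrand of $\mathcal E$. Hence $\Delta_M\to\infty$. □

Under the hypothesis of (a), the limit ignores specular paths. It vanishes if and only if $f=0$ or $g=0$ a.e. By (5), it grows at most logarithmically with the interference power.

Part (c) also covers adjacent intervals with no guard band. Suppose that $f$ and $g$ are comparable to the powers $a\ge0$ and $b\ge0$ of the distance to the common edge. Then $\Delta_M$ is bounded if and only if $2a+b>0$.

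## IV. NUMBER OF ANTENNAS AT HIGH SNR

Let $F$ and $G$ be disjoint, nonempty, finite unions of closed arcs of positive length, and put $E=F\cup G$. Let $\mu=\rho\mu_1$ and $\nu=\rho\nu_1$, where $\mu_1$ and $\nu_1$ are fixed measures supported in $F$ and $G$. Write $f_1$ and $g_1$ for the densities of their absolutely continuous parts. Define
$$\Omega(z)\triangleq\int_E\frac{y+z}{y-z}\,dy,\qquad\omega\triangleq\operatorname{Re}\Omega .$$
The function $\omega$ is the harmonic measure of $E$. It equals $1$ in the interior of the arcs and $0$ in the gaps between them.

Fix a finite union $\tilde F$ of closed arcs, oriented counterclockwise, that contains $F$ in its interior and is disjoint from $G$. A *cut* is a finite sum of oriented piecewise smooth paths in $\overline{\mathbb D}\setminus E$ with the same signed endpoints as $\tilde F$. Set
$$\alpha\triangleq\inf_{\text{cuts }\Gamma}\ \max_\Gamma\omega .$$
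Thus $\alpha$ is the height of the mountain pass of $\omega$ between $F$ and $G$. It does not depend on $\tilde F$, because $\omega=0$ in the gaps.

We have $\alpha<1$, since a cut is compact and avoids $E$. We also have $\alpha>0$. Indeed, the winding number of $\tilde F-\Gamma$ is $1$ just inside $F$ and $0$ just inside $G$. Every cut therefore meets a fixed chord joining interior points of $F$ and $G$, and $\omega$ has a positive minimum on that chord.

**Theorem 3.** *Assume that $\log(f_1+g_1)$ is integrable on $E$. There is $\beta\in(0,2)$, depending only on $F$ and $G$, with the following properties.*

*(a) There are $C_1,C_2>0$ such that, for all large $\rho$,*
$$\Delta_M\ge \frac{C_1\rho^\alpha}{(\log\rho)^{\beta}}\quad\text{for all }M\ge1,\qquad \Delta_M\le \frac{C_2\rho^\alpha}{(\log\rho)^{\beta}}\quad\text{for all }M\ge(\log\rho)^6 .$$
*The upper bound holds without the integrability assumption. If the critical points of $\Omega$ at which $\omega=\alpha$ are simple, then $\beta=1$.*

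*(b) Let $\rho\to\infty$ and $M=M(\rho)$. Then*
$$\frac{\mathcal M}{\mathcal M^{\rm no\ int}}\to1\quad\Longleftrightarrow\quad\frac{M(\log\rho)^\beta}{\rho^\alpha}\to\infty .$$

*(c) Let $F$ and $G$ be single arcs, with endpoints $x_1,x_2$ and $x_3,x_4$ in cyclic order. Then $\beta=1$ and*
$$\alpha=\frac2\pi\arcsin\sqrt\chi,\qquad\chi=\frac{|x_1-x_2|\,|x_3-x_4|}{|x_1-x_3|\,|x_2-x_4|}. \tag{7}$$
*Uniformly in $M\ge(\log\rho)^6$,*
$$\Delta_M=(1+o(1))\,\frac{\kappa\,\rho^\alpha}{2\sin(\pi\alpha)\log\rho}. \tag{8}$$
*Here $\log\kappa=\int_E\frac{1-|z_*|^2}{|y-z_*|^2}\log(f_1+g_1)\,dy$, and $z_*$ is the unique critical point of $\Omega$ in $\mathbb D$.*

*Proof:* Put $t=\frac12\log\rho$. We need a saddle-point expansion and a construction of a good estimator.

**Lemma 4.** *There exist $\beta\in(0,2)$, $\epsilon\in(0,\alpha)$, $r_0<1$, a nonempty finite set of critical points $z_j$ of $\Omega$ with $\omega(z_j)=\alpha$, and nonzero functionals $\mathcal L_j$, all depending only on $F$ and $G$, with the following property. Each $\mathcal L_j(h)$ is a linear combination of $h(z_j),h'(z_j),\dots$ with finitely many terms. Set*
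$$S=e^{\alpha t}t^{-\beta/2},\qquad v_k(b)=\sum_je^{\mathrm it\operatorname{Im}\Omega(z_j)}\mathcal L_j(bz^{k-1}).$$
*Suppose that $e^{t\Omega}b_t\in H^2$, that $b_t$ is continuous on $\overline{\mathbb D}\setminus E$, and that $b_t\to b$ uniformly on compact subsets of $\overline{\mathbb D}\setminus E$. Then, uniformly in $k\ge1$,*
$$\int_{\tilde F}e^{t\Omega}b_t\,x^k\,dx=S\big(v_k(b)+o(1)\,r_0^k\big)+O(e^{(\alpha-\epsilon)t}). \tag{9}$$
*Also $|v_k(b)|\le Cr_0^k\max_{|z|\le r_0}|b|$. If the critical points of level $\alpha$ are simple, then $\beta=1$.*

*Proof:* See Appendix D. □

**Lemma 5.** *Let $\sigma_*=\mu_1+\nu_1+1_{\mathbb T\setminus E}\,dx$. Let $q$ be a polynomial without zeros in $\overline{\mathbb D}$, and let $\gamma_q$ be the total variation norm of $|q|^2\sigma_*-dx$. Uniformly in $M\ge(\log\rho)^6$, and without the integrability assumption,*
$$\Delta_M\le2S^2\Big[\sum_{k\ge1}k|v_k(1/q)|^2+\gamma_q\Big(\sum_{k\ge1}k|v_k(1/q)|\Big)^2+o(1)\Big].$$

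*Proof:* See Appendix E. □

Taking $q=1$ proves the upper bound in (a), since $S^2=\rho^\alpha t^{-\beta}$.

For the lower bound, let $b_*$ be the spectral factor of the density of $\sigma_*$. We have
$$\log(\phi e^{-t\Omega})=\tfrac12\int_E\frac{y+z}{y-z}\log(\rho^{-1}+f_1+g_1)\,dy .$$
By dominated convergence, $\phi e^{-t\Omega}\to b_*$ uniformly on compact subsets of $\overline{\mathbb D}\setminus E$.

Next, $|f/\bar\phi-1_{\tilde F}\phi|\le1$ a.e. On $F$ this difference equals $(1+f)^{-1/2}$, on $G$ it is zero, and in the gaps $f=0$ and $|\phi|=1$. So (9) gives, for each fixed $k$,
$$\int x^kf/\bar\phi\,dx=S\,(v_k(b_*)+o(1)).$$
Combining this with (3) and $\varepsilon_m^0\le1$, we obtain for fixed $m<N$, uniformly in $M>m$,
$$\delta_m\ge S^2\Big(\sum_{m<k\le N}|v_k(b_*)|^2-o(1)\Big). \tag{10}$$

The points $z_j$ are distinct and $b_*$ has no zeros in $\mathbb D$. By Hermite interpolation, the functionals $p\mapsto\mathcal L_j(b_*p)$ are linearly independent on the polynomials of degree less than some $N_0$. Hence $\sum_{k\le N_0}|v_k(b_*)|^2$ is bounded away from zero, uniformly in $t$. Taking $m=0$ in (10) completes (a).

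Part (b) follows from (a) and (1), because Lemma 1 gives
$$M\int\frac f{1+f}\,dx\le\mathcal M^{\rm no\ int}\le M,$$
and the integral tends to the normalized length of $F$.

We now match the constants. Summing (10) over the first and last $N$ antennas gives
$$\Delta_M\ge2S^2\Big(\sum_{k\le N}k|v_k(b_*)|^2-o(1)\Big)\qquad\text{for }M\ge2N.$$
In the other direction, apply (S2) to $\sigma_*$. Then $\gamma_{q_n}\to0$, and $1/q_n\to b_*$ locally uniformly in $\mathbb D$. Use Lemma 5 with $q=q_n$, and let first $\rho$ and then $n$ and $N$ tend to infinity. For every $F$ and $G$ we obtain, uniformly in $M\ge(\log\rho)^6$,
$$\Delta_M=(2+o(1))\,S^2\sum_{k\ge1}k\,|v_k(b_*)|^2. \tag{11}$$

It remains to evaluate (11) for two arcs. An automorphism of $\mathbb D$ preserves harmonic measure, $\chi$, and the value of $(1-|z|^2)^2|\Omega''(z)|$ at a critical point. Choose one that maps the arcs to $\{e^{\mathrm is}:|s|\le\pi a/2\}$ and its negative, where $0<a<1$. In this position,
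$$\chi=\sin^2\frac{\pi a}2,\qquad\Omega(0)=a,\qquad\Omega'(z)=\frac{4z\sin\pi a}{\pi(1-2z^2\cos\pi a+z^4)} .$$
The only critical point is $0$, and it is simple. We have $\omega\le a$ on the imaginary diameter, which gives a cut. We have $\omega\ge a$ on the real diameter, which meets every cut. Hence $\alpha=a$ and $\beta=1$, proving (7).

In the original position, the image of this cut crosses the saddle $z_*$ once. The Gaussian integral at the saddle gives
$$|v_k(b_*)|^2=\frac{|b_*(z_*)|^2\,|z_*|^{2k-2}}{2\pi|\Omega''(z_*)|}.$$
Finally,
$$|b_*(z_*)|^2=\kappa,\qquad\sum_{k\ge1}k|z_*|^{2k-2}=(1-|z_*|^2)^{-2},\qquad(1-|z_*|^2)^2|\Omega''(z_*)|=\frac4\pi\sin\pi\alpha .$$
Substitution in (11) gives (8). □

## V. NUMERICAL EXAMPLE

We evaluate (7) for $D=\lambda/2$ and desired AOAs uniform on $[70^\circ,110^\circ]$. An interferer uniform on $[120^\circ,160^\circ]$ gives $\chi\approx0.716$ and $\alpha\approx0.64$. Moving it to $[112^\circ,152^\circ]$ gives $\chi\approx0.929$ and $\alpha\approx0.83$. Asymptotically, each further 10 dB of SNR multiplies the required array size by about $4.4$ in the first case and about $6.7$ in the second.

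## VI. DISCUSSIONS

*Some hypothesis is needed in Theorem 2.* Mutual singularity alone does not imply (4). Put masses $2^{-j}$, $j\ge1$, at points $x_j$ for $\mu$ and at points $y_j$ for $\nu$, all distinct. The right side of (4) is then zero.

Let $M=4^j$. Removing all but the $j$-th pair can only decrease $\mathcal M$. For that pair alone, with $y_j=x_j$, the error would be $2^j(1+2^j)/(1+2^{j+1})>2^{j-1}$. By continuity, $\mathcal M>2^{j-1}$ if $y_j$ is chosen close enough to $x_j$. On the other hand, projecting onto the first $2j$ desired steering vectors shows that $\mathcal M^{\rm no\ int}\le2j+1$. Thus $\Delta_M$ is unbounded.

When the measures do not have bounded densities near a contact point, Theorem 2 gives a sufficient condition and a necessary condition for boundedness, and these need not coincide.

*Calibration.* The authors of [2] expected the orthogonality of the signal subspaces to persist in loosely calibrated arrays. Model calibration errors by antenna gains $\gamma_m$, so that $\mathbf A$ and $\mathbf B$ are replaced by $\mathbf A'=\mathbf D\mathbf A\mathbf D^H$ and $\mathbf B'=\mathbf D\mathbf B\mathbf D^H$, with $\mathbf D=\operatorname{diag}\{\gamma_m\}$. The estimator knows $\mathbf A'$ and $\mathbf B'$. For pure phase errors, $\mathbf D$ is unitary and all our results are unchanged.

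Amplitude errors behave differently. Let the $\gamma_m$ be i.i.d. and bounded, with nonconstant modulus, and let $\mu$ and $\nu$ have bounded nonzero densities. Expanding the trace gives
$$\mathbb E\operatorname{tr}(\mathbf A'\mathbf B')=(\mathbb E|\gamma_0|^2)^2\operatorname{tr}(\mathbf A\mathbf B)+M\operatorname{Var}(|\gamma_0|^2)\,\mu(\mathbb T)\nu(\mathbb T).$$
With $\mathbf S=\mathbf I+\mathbf A'$ and spectral norms, we have
$$\mathbf S^{-1}-(\mathbf S+\mathbf B')^{-1}\succeq\frac{\mathbf S^{-1}\mathbf B'\mathbf S^{-1}}{1+\|\mathbf B'\|}.$$
The norms of $\mathbf A'$ and $\mathbf B'$ are bounded uniformly in $M$. So, for some $c_0>0$,
$$\Delta_M=\operatorname{tr}\big\{\mathbf A'[\mathbf S^{-1}-(\mathbf S+\mathbf B')^{-1}]\mathbf A'\big\}\ge c_0\operatorname{tr}(\mathbf A'^2\mathbf B')\ge c_0\frac{(\operatorname{tr}\mathbf A'\mathbf B')^2}{\operatorname{tr}\mathbf B'} .$$
Since $\operatorname{tr}\mathbf B'=O(M)$, Jensen's inequality shows that $\mathbb E\Delta_M$ is at least a positive constant times $M$. Contamination per antenna therefore persists, however far apart the AOA supports are.

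## VII. CONCLUSIONS

With disjoint angular supports, covariance-aided estimation leaves a total residual that converges to an explicit constant and is located at the ends of the array. Relative to the noise, this residual grows as a fractional power of the SNR, up to a logarithmic factor. The power is the height of the pass between the two supports, and it determines how many antennas are needed for interference-free performance.

## APPENDIX

### A. Proof of Lemma 1:

The estimate $\mathbf p^H\mathbf r$ of $h_m$ has error
$$\int|x^m-p|^2d\mu+\int|p|^2(dx+d\nu)=\bar\varepsilon+\|x^m\xi-p\|_\sigma^2 .$$
Thus $\varepsilon_m-\bar\varepsilon$ is the squared distance in $L^2(\sigma)$ from $x^m\xi$ to the polynomials of degree less than $M$. Taking $p=0$ gives $\varepsilon_m\le\mu(\mathbb T)$. The map $p\mapsto x^{M-1}\bar p$ gives the symmetry.

The same distance is the distance from $\xi$ to $\operatorname{span}\{x^n:-m\le n<M-m\}$. It tends to zero as $\min(m,M-m)\to\infty$, because trigonometric polynomials are dense. For fixed $m$, (S1) shows that it decreases to $\|P_-(x^m\xi\phi)\|$. Finally, $\xi\phi=f/\bar\phi$ a.e. □

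### B. Proof of Lemma 2:

Let $w_y$ be the polynomial of the vector $\mathbf W\mathbf a(y)$. Comparison with the estimate $\mathbf W\mathbf r$ gives
$$\delta_m\le[\mathbf W\mathbf B\mathbf W]_{mm}=\int|\hat w_y(m)|^2\,d\nu(y). \tag{12}$$

Let $\sigma_0=dx+\mu$, and let $\Pi_I$ be the projection in $L^2(\sigma_0)$ onto the closed span of $\{x^n:n\in I\}$. Put $Q_y=k_y\,d\mu/d\sigma_0$. Then $\int\|Q_y\|_{\sigma_0}^2d\nu(y)=\mathcal E$.

The polynomial of $\mathbf a(y)$ is $(1-\bar y^Mx^M)k_y$. The equation $(\mathbf I+\mathbf A)\mathbf W\mathbf a(y)=\mathbf A\mathbf a(y)$ therefore says that
$$w_y=\Pi_{[0,M)}\big[(1-\bar y^Mx^M)Q_y\big]=\Pi_{[0,M)}Q_y-\bar y^Mx^M\,\Pi_{[-M,0)}Q_y .$$
Hence $\|w_y\|\le\|w_y\|_{\sigma_0}\le2\|Q_y\|_{\sigma_0}$. Summing (12) gives $\Delta_M\le4\mathcal E$.

Put $l_y=\Pi_{[0,\infty)}Q_y$ and $r_y=\Pi_{(-\infty,0)}Q_y$. By dominated convergence,
$$\int\|w_y-l_y+\bar y^Mx^Mr_y\|^2\,d\nu(y)\to0 .$$
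With (12), this yields
$$\limsup_{M\to\infty}\sum_{N\le m<M-N}\delta_m\le2\int\Big(\sum_{m\ge N}|\hat l_y(m)|^2+\sum_{m<-N}|\hat r_y(m)|^2\Big)d\nu(y).$$
The right side tends to zero as $N\to\infty$, again by dominated convergence. The remaining $2N$ terms of (1) converge to $2\sum_{m<N}\delta_m^\infty$. □

### C. Proof of Lemma 3:

Write $\varphi=\phi_{1+f}$ and $\psi=1/\phi_{1+g}$, so that $|\varphi|\ge1\ge|\psi|$. Since $fg=0$ a.e., we have $\phi=\varphi/\psi$. Put
$$u=f/\bar\varphi=\varphi-1/\bar\varphi\in L^2 .$$
Let $\zeta$ denote the identity function on $\mathbb T$.

Since $\mu\perp\nu$, we have $\bar\varepsilon=\bar\varepsilon^0$. Also $f/\bar\phi=u\bar\psi$ and $|u\bar\psi|=|u|$. So (3) gives
$$\delta_m^\infty=\|P_+(\zeta^mu)\|^2-\|P_+(\bar\psi\zeta^mu)\|^2=\langle K\zeta^mu,\zeta^mu\rangle,\qquad K\triangleq P_+-\psi P_+\bar\psi .$$
As $P_+\bar\psi P_-=0$, we have $K=P_+KP_+$, and for every $\xi\in L^2$,
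$$\langle K\xi,\xi\rangle\ge\|P_+\xi\|^2-\|\bar\psi P_+\xi\|^2=\int\frac g{1+g}|P_+\xi|^2dy. \tag{13}$$
We will use the identity $P_+(\bar bk_z)=\overline{b(z)}\,k_z$ for bounded holomorphic $b$ and $z\in\mathbb D$.

*1) Lower bound:* The identity gives, for a.e. $y$,
$$\sum_{m\ge0}\bar z^mP_+(\zeta^mu)(y)=k_z(y)\big(\varphi(y)-1/\overline{\varphi(z)}\big).$$
Apply Parseval's identity on $|z|=s$ and let $s\uparrow1$. Fatou's lemma and $|\varphi(y)|\ge1$ give
$$\sum_m|P_+(\zeta^mu)(y)|^2\ge\int\frac{(1-1/|\varphi(x)|)^2}{|x-y|^2}\,dx .$$
Together with (13), this proves the first assertion.

*2) Upper bound:* Assume now $\mathcal E<\infty$, and put $\Lambda(x)=\int\log(1+g(y))\,|x-y|^{-2}dy$. For a.e. $x$ with $f(x)>0$, the integral $\int g(y)|x-y|^{-2}dy$ is finite. At such points, the inequality $|y-sx|\ge|y-x|/2$ justifies each radial limit below by dominated convergence.

Let $e_j=K^{1/2}\zeta^j\in H^2$ for $j\ge0$, so that $K\xi=\sum_j\langle\xi,e_j\rangle e_j$. Using $1-e^{-a}\le a$, we get
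$$\sum_j|e_j(z)|^2=\langle Kk_z,k_z\rangle=\frac{1-|\psi(z)|^2}{1-|z|^2}\le\int\frac{\log(1+g(y))}{|y-z|^2}\,dy .$$
Hence $\sum_j|e_j|^2\le\Lambda$ a.e. on $\{f>0\}$. The functions $\xi_j=\bar ue_j$ satisfy $\delta_m^\infty=\sum_j|\hat\xi_j(m)|^2$. Therefore
$$\sum_m\delta_m^\infty\le\sum_j\|\xi_j\|^2\le\int\frac{f^2}{1+f}\,\Lambda\,dx\le\mathcal E, \tag{14}$$
which proves (5).

*3) Exact value:* For $0<s<1$, define
$$I_s(x)=\overline{u(x)}\sum_{m\ge0}s^m\bar x^m\,[K\zeta^mu](x)=\sum_j\xi_j(x)\,\overline{(P_+\xi_j)(sx)} .$$
Then $\int I_s\,dx=\sum_ms^m\delta_m^\infty$. By (14) and the Cauchy–Schwarz inequality, $I_s$ converges in $L^1$ as $s\uparrow1$. It suffices to find its pointwise limit on $\{f>0\}$. We split $\zeta^mu=\zeta^m\varphi-\zeta^m/\bar\varphi$.

For the first part, $\bar\psi\varphi=\phi-g/\bar\phi$, because $|\varphi|=1$ where $g>0$. Since $\zeta^m\phi\in H^2$, it follows that $K\zeta^m\varphi=\psi P_+(\zeta^mg/\bar\phi)$. As $\bar u\psi=f/\phi$, this part contributes
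$$\frac{f(x)}{\phi(x)}\int\frac{g(y)\,dy}{\overline{\phi(y)}\,(1-x\bar y)(1-s\bar xy)}\ \longrightarrow\ \int\frac{f(x)g(y)}{\phi(x)\overline{\phi(y)}}\frac{dy}{|x-y|^2}.$$

The second part contributes the negative of
$$\overline{u(x)}\,[K(k_{sx}/\bar\varphi)](x)=\frac{\overline{u(x)}}{\overline{\varphi(sx)}}\cdot\frac{1-\overline{\psi(sx)}\psi(x)}{1-s}. \tag{15}$$
From the definition of $\psi$ and the identity $-xy/(y-x)^2=|x-y|^{-2}$,
$$\log\psi(x)-\log\psi(sx)=-(1-s)\int\frac{xy\log(1+g(y))}{(y-x)(y-sx)}\,dy=(1-s)(\Lambda(x)+o(1)).$$
Since $|\psi(x)|=1$, the last factor in (15) tends to $\Lambda(x)$. The first factor tends to $f(x)/(1+f(x))$. This proves (4). □

### D. Proof of Lemma 4:

*1) Choice of the cut:* The derivative $\Omega'$ is a nonzero rational function, so $\Omega$ has finitely many critical points. The imaginary part of $\Omega$ diverges logarithmically at the endpoints of $E$. Hence $\Omega$ maps $\mathbb D$ properly into the strip $0<\operatorname{Re}\Omega<1$.

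Choose $\epsilon>0$ such that $[\alpha-\epsilon,\alpha+\epsilon]\subset(0,1)$ contains no critical level of $\omega$ other than possibly $\alpha$. Near each critical point $z_j$ of level $\alpha$ there is a coordinate $w$ in which
$$\Omega=\Omega(z_j)-w^{n_j},\qquad n_j\ge2 .$$
Decrease $\epsilon$ so that this coordinate is defined on a neighborhood of $|w|\le\epsilon^{1/n_j}$. Let $R_{j\ell}$, $0\le\ell<n_j$, be the descent rays $w\in e^{2\pi\mathrm i\ell/n_j}[0,\epsilon^{1/n_j}]$. Let $X$ be the union of all these rays and the set $\{\omega\le\alpha-\epsilon\}\subset\overline{\mathbb D}\setminus E$.

Move a point with $\alpha-\epsilon<\omega<\alpha+\epsilon$ downhill along $\operatorname{Im}\Omega=\text{const}$. By properness, it reaches either the level $\alpha-\epsilon$ or some $z_j$, and so lands in $X$. The path component of $X$ in which it lands is locally constant. This follows from continuity of the descent lines, except along a line that ends at $z_j$. In that case the coordinate $w$ shows that nearby lines end at $z_j$ or near the tips of its rays.

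Consequently, points of $X$ that are connected in $\{\omega<\alpha+\epsilon\}$ are connected in $X$. Since there is a cut in the former set, there is one in $X$. Write it as
$$\Gamma=\Gamma'+\sum_{j,\ell}c_{j\ell}R_{j\ell},$$
where $\omega\le\alpha-\epsilon$ on $\Gamma'$, and the $c_{j\ell}$ are integers with $\sum_\ell c_{j\ell}=0$ for each $j$. By the definition of $\alpha$, they do not all vanish. Discard those $j$ for which they do.

*2) Expansion:* Apply Cauchy's theorem to the dilates of $e^{t\Omega}b_t\in H^2$ and pass to the limit. The left side of (9) becomes
$$\frac1{2\pi\mathrm i}\int_\Gamma e^{t\Omega}h\,dz,\qquad h=b_tz^{k-1}.$$
The contribution of $\Gamma'$ is $O(e^{(\alpha-\epsilon)t})$, uniformly in $k$.

Let $d_j$ be the least positive integer $d$ with $\sum_\ell c_{j\ell}e^{2\pi\mathrm i\ell d/n_j}\ne0$. The discrete Fourier transform is invertible and $\sum_\ell c_{j\ell}=0$, so $1\le d_j<n_j$. Choose $r_0<1$ such that the closed coordinate discs lie in $|z|<r_0$. Expand $h(z(w))z'(w)$ in powers of $w$, and use
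$$\int_0^\infty e^{-ts^n}s^{d-1}ds=t^{-d/n}\int_0^\infty e^{-s^n}s^{d-1}ds .$$
The rays at $z_j$ then contribute
$$e^{t\Omega(z_j)}\,t^{-d_j/n_j}\Big[\mathcal L_j(h)+O\big(t^{-1/n_j}\max_{|z|\le r_0}|h|\big)\Big].$$
Here $\mathcal L_j(h)$ is a nonzero multiple of the coefficient of $w^{d_j-1}$ in the expansion.

Set $\beta=2\min_jd_j/n_j$, and retain the points that attain the minimum. Since $\max_{|z|\le r_0}|h|=O(r_0^k)$, we obtain (9). The bound on $v_k$ follows from Cauchy's estimates. If every $n_j$ equals $2$, then $\beta=1$. □

### E. Proof of Lemma 5:

Fix a smooth function $0\le\eta\le1$ on $\mathbb T$, equal to $1$ near $F$ and to $0$ near $G$, such that $|\hat\eta(k)|\le Ce^{-c_0\sqrt{|k|}}$. Convolution of $1_{\tilde F}$ with a narrow Gevrey bump gives such a function. Constants below may depend on $q$. As before, $\sigma=dx+\mu+\nu$.

*1) Reduction to polynomial approximation:* Extend the signals to stationary sequences on $\mathbb Z$, and filter $\mathbf r$ with frequency response $\eta$. On the array, the output is $\mathbf h+\tilde{\mathbf n}$, where $\tilde{\mathbf n}$ is the filtered noise.

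Given polynomials $p_m$ of degree less than $M$, put $\check r_m=\mathbf p_m^H\mathbf r$. Then $\mathbb E|h_m+\tilde n_m-\check r_m|^2=\|\eta x^m-p_m\|_\sigma^2$. Apply (1) to the estimate $\mathbf W\check{\mathbf r}$. Since $\mathbf 0\preceq\mathbf W\preceq\mathbf I$,
$$\Delta_M^{1/2}\le\Big(\int(1-\eta(y))^2\|\mathbf W\mathbf a(y)\|^2dy\Big)^{1/2}+\Big(\sum_{m<M}\|\eta x^m-p_m\|_\sigma^2\Big)^{1/2}. \tag{16}$$

To bound the first term, note that
$$\|\mathbf W\mathbf a(y)\|^2\le\mathbf a(y)^H\mathbf W\mathbf a(y)=\min_{\mathbf p}\Big\{\|\mathbf a(y)-\mathbf p\|^2+\int|p|^2d\mu\Big\}.$$
Take
$$p(x)=\Big(\frac{1+\bar yx}2\Big)^N\sum_{0\le n<M-N}(\bar yx)^n .$$
Then $\|\mathbf a(y)-\mathbf p\|^2\le2N$. If $\eta(y)\ne1$, the point $y$ is at distance at least a fixed $d>0$ from $F$, so $|p|\le(2/d)(1-d^2/4)^{N/2}$ on $F$. With $N=\lceil Ct\rceil$ and $C$ large, the first integral in (16) is $O(t)=o(S^2)$.

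*2) A smooth whitening filter:* Define $\Omega_t$ like $\Omega$, with $E$ replaced by its $t^{-2}$-neighborhood. Put $s=1-t^{-4}$ and
$$\vartheta(z)=q(z)\,e^{-t\Omega_t(sz)} .$$
This function is holomorphic and uniformly bounded in $|z|<1/s$, so $|\hat\vartheta(n)|\le Cs^n$. Also $|1/\vartheta|\le Ce^t$ on $\overline{\mathbb D}$.

For $x\in E$, the tail of the Poisson kernel gives $\operatorname{Re}\Omega_t(sx)\ge1-O(t^{-2})$. Everywhere, $\operatorname{Re}\Omega_t\ge0$. Therefore, as measures,
$$|\vartheta|^2\sigma\le(1+o(1))\,|q|^2(\sigma_*+\rho^{-1}dx). \tag{17}$$

On compact subsets of $\overline{\mathbb D}\setminus E$ we have $\Omega_t(sz)-\Omega(z)=O(t^{-2})$. Hence $e^{-t\Omega}/\vartheta\to1/q$ uniformly on such sets.

Let $a_k=\int x^k\eta/\vartheta\,dx$ for $k\ge1$. The function $\eta-1_{\tilde F}$ is supported in a compact subset of the gaps, where $1/\vartheta=O(1)$. So $a_k$ has the expansion (9) with $b=1/q$. Since $1/\vartheta\in H^2$, the Cauchy–Schwarz inequality also gives
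$$|a_k|\le\|1/\vartheta\|\Big(\sum_{n\ge k}|\hat\eta(-n)|^2\Big)^{1/2}\le Ce^{t-c_0\sqrt k/2}.$$
Using (9) for $k\le t^3$ and this bound for $k>t^3$, we obtain
$$\sum_{k\ge1}k\,|a_k/S-v_k(1/q)|\to0. \tag{18}$$

*3) The polynomials:* For $m\le(M-1)/2$, put
$$T_m=P_-(x^m\eta/\vartheta)=\sum_{k>m}a_kx^{m-k},\qquad\tilde p_m=\vartheta P_+(x^m\eta/\vartheta)=\eta x^m-\vartheta T_m .$$
The function $\tilde p_m$ has only nonnegative frequencies. Let $p_m$ be its truncation to degrees less than $M$. For $n\ge M$, the $n$-th coefficient of $\tilde p_m$ has modulus at most $|\hat\eta(n-m)|+Ce^ts^n$. Since $t\le M^{1/6}$, summing these bounds gives
$$\|\tilde p_m-p_m\|_\infty=O(e^{-M^{1/3}/2}).$$
As $\sigma(\mathbb T)=O(e^{2t})$, truncation changes the last term of (16) by $o(1)$.

For the other half of the array, take $p_{M-1-m}=x^{M-1}\bar p_m$. This gives the same error, because $\eta$ is real. By (17),
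$$\|\vartheta T_m\|_\sigma^2\le(1+o(1))\big[\|T_m\|^2+(\gamma_q+o(1))\|T_m\|_\infty^2\big],$$
uniformly in $m$. Finally,
$$\sum_{m\ge0}\|T_m\|^2=\sum_kk|a_k|^2,\qquad\sum_{m\ge0}\|T_m\|_\infty^2\le\Big(\sum_kk|a_k|\Big)^2 .$$
Inserting these estimates and (18) in (16) proves the lemma. □

## REFERENCES

[1] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, vol. 9, 2010.

[2] H. Yin, D. Gesbert, M. Filippou, and Y. Liu, "A coordinated approach to channel estimation in large-scale multiple-antenna systems," arXiv:1203.5924.

[3] H. Yin, D. Gesbert, and L. Cottatellucci, "Dealing with interference in distributed large-scale MIMO systems: A statistical approach," arXiv:1310.6674.

[4] A. Adhikary, J. Nam, J.-Y. Ahn, and G. Caire, "Joint spatial division and multiplexing," arXiv:1209.1402.

[5] L. You, X. Gao, X.-G. Xia, N. Ma, and Y. Peng, "Pilot reuse for massive MIMO transmission over spatially correlated Rayleigh fading channels," arXiv:1502.05433.

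[6] D. Neumann, T. Wiese, M. Joham, and W. Utschick, "A bilinear equalizer for massive MIMO systems," arXiv:1707.09940.

[7] H. Yin, L. Cottatellucci, D. Gesbert, R. R. Müller, and G. He, "Robust pilot decontamination based on joint angle and power domain discrimination," arXiv:1509.06024.

[8] E. Björnson, J. Hoydis, and L. Sanguinetti, "Massive MIMO has unlimited capacity," arXiv:1705.00538.

[9] N. Wiener, *Extrapolation, Interpolation, and Smoothing of Stationary Time Series*. MIT Press, 1949.

[10] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*. American Mathematical Society, 2005.

[11] D. Sarason, *Sub-Hardy Hilbert Spaces in the Unit Disk*. Wiley, 1994.

[12] H. Widom, "Asymptotic behavior of block Toeplitz matrices and determinants. II," *Adv. Math.*, vol. 21, 1976.

[13] L. N. Trefethen, "Quantifying the ill-conditioning of analytic continuation," *BIT Numer. Math.*, vol. 60, 2020.
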